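\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\onab}{\overrightarrow{\nabla}}
\newcommand{\hnab}{\widehat{\nabla}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newenvironment{lproof}{\begin{proof}[Proof of Lemma]}{\end{proof}}

\begin{document}

\title{Projective Holonomy: Global Converses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallel subbundle of the projective Tractor bundle induces a singular foliation with Ricci-flat leaves, and a parallel complex structure induces a transversely holomorphic flow. This paper asks which foliations and flows arise, on an arbitrary manifold. In every rank other than two, a singular foliation arises if and only if its singularities are radial; in particular, every non-singular foliation does. A non-singular foliation with a prescribed Ricci-flat connection on its leaves arises if and only if one linear obstruction vanishes, which gives an exact criterion for non-singular foliations of rank two. In dimension at least five, a flow arises if and only if its transverse canonical bundle rotates along it. In dimension three a transverse M\"obius structure is needed as well.
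\end{abstract}

\section{Introduction}

Cartan and Thomas attached a canonical connection to every projective manifold $M^n$. In the form given to it by Bailey, Eastwood and Gover \cite{BEG}, it is a linear connection $\onab$ on the Tractor bundle $\mathcal{T}$, of rank $n+1$. Armstrong \cite{A1} found the geometric structures produced by reductions of its holonomy. A parallel subbundle gives, on an open dense set, a foliation with totally geodesic Ricci-flat leaves. A parallel complex structure makes $M$ locally a circle bundle over a complex manifold. These results are local, and they are not equivalences: a converse requires solving a non-linear equation on the rho-tensor, and \cite{A1} leaves open how much this equation restricts the geometry.

The aim of this paper is to turn these two implications into global equivalences.

The closest later work is the following. The curved orbit theorem of \v Cap, Gover and Hammerl \cite{CGH} describes the degeneracy locus of a given reduction; for a subbundle of rank $k$ it is a submanifold of dimension $k-1$. When $k=n$ it is the boundary at infinity of a Ricci-flat connection, as in \cite{CG}. Symplectic reductions are equivalent to contact projective structures with vanishing contact torsion, by Fox \cite{Fox}. For complex reductions, Armstrong \cite{A2} and Gover, Neusser and Willse \cite{GNW} give a local correspondence with complex projective structures, assuming that the induced flow is a symmetry. These results do not decide whether a given foliation or flow on a given manifold comes from a holonomy reduction. Our answers to that question are summarised in table \ref{tab}.

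\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|p{6.3cm}|c|}
\hline\hline
Preserved structure & The structures induced are exactly the & Theorem\\
\hline\hline
complex structure, $n\geq5$ & rotating transversely holomorphic flows & \ref{th:complex}\\ \hline
complex structure, $n=3$ & rotating transversely holomorphic flows admitting a transverse M\"obius structure & \ref{th:complex}\\ \hline
subbundle of rank $k\neq2$ & foliations of rank $k$ with radial singularities (or none) & \ref{th:main}\\ \hline
non-singular subbundle & foliations with a Ricci-flat leafwise connection whose obstruction class is zero & \ref{th:linear}\\ \hline
\end{tabular}
\end{center}
\caption{Global equivalences}\label{tab}
\end{table}

Thus, outside rank two, the equation on the rho-tensor places no restriction on a non-singular foliation, whatever its topology and dynamics. For $k\geq 3$ the holonomy algebra can also be made as large as a parallel subbundle allows. Rank two and dimension three are true exceptions, as examples will show. One case is left undecided: for foliations of rank two with non-empty singular set we obtain only necessary conditions.

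The proofs take place on the Thomas cone, where the problem is to remove the Ricci tensor of a connection while keeping a given structure parallel. For local analytic results on prescribing the Ricci tensor of a connection, see Gasqui \cite{Gas}. We produce the required Ricci tensor from its quadratic term by rapid oscillation, an idea of Nash \cite{Nash} developed by Gromov \cite{Gro}. The remaining error is removed leaf by leaf with compactly supported corrections, and this keeps the solution smooth across the leaves. The corrections use Bogovski\u\i's operator \cite{CM}. Lower order terms are treated as compact perturbations, as in \cite{BC}; a general theory of such solution operators is given in \cite{IMOT}.

\subsection{Projective structures}

Everything is smooth. The manifold $M$ is connected, without boundary and of dimension $n\geq2$, with tangent bundle $T$. It need not be compact or orientable. A projective structure is a class of torsion-free connections with the same unparametrised geodesics; its members are called \emph{preferred}. We write $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$ and
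\[
\rP(X,Y)=-\frac{n\,\Ric(X,Y)+\Ric(Y,X)}{n^2-1}.
\]
Let $L=|\wedge^nT|^{-1/(n+1)}$. The bundle $\mathcal T$ contains $L$, and preferred connections correspond bijectively to splittings $\mathcal T=(T\otimes L)\oplus L$. In such a splitting \cite{BEG,A1},
\begin{equation}\label{eq:tractor}
\onab_X(Y,a)=\big(\nabla_XY+aX,\ \nabla_Xa+\rP(X,Y)\big).
\end{equation}

\section{Tractor and Cone Connections}

\subsection{The cone}

We recall Thomas's construction \cite{Fox,A2}, without at first imposing Ricci-flatness. Let $\mathcal C=M\times\R$, with coordinate $s$ on $\R$, and put $Q=\partial_s$. \emph{Invariant} will mean invariant under the flow of $Q$. A \emph{height} is a local function $s'$ with $Qs'=1$. Fix a positive density $v_0$ on $M$ and put $v=e^{(n+1)s}|ds|\,v_0$.

\begin{defi}
A cone connection is an invariant torsion-free connection $\hnab$ on $\mathcal C$ with $\hnab Q=\Id$ and $\hnab v=0$.
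\end{defi}

On vector fields $X,Y$ of $M$, a cone connection has the form
\begin{equation}\label{eq:cone}
\hnab_XY=\nabla_XY+p(X,Y)Q,
\end{equation}
with $\nabla$ torsion-free, $\nabla v_0=0$ and $p$ symmetric. Its curvature vanishes when any argument is $Q$, and
\begin{equation}\label{eq:curv}
\widehat R(X,Y)Z=R(X,Y)Z+p(Y,Z)X-p(X,Z)Y \pmod Q .
\end{equation}
So $\Ric(\hnab)=\Ric(\nabla)+(n-1)p$, a symmetric tensor on $M$. It vanishes exactly when $p=\rP$. Each projective structure has a unique preferred connection preserving $v_0$. Hence \emph{Ricci-flat cone connections correspond bijectively to projective structures}.

If $L$ is trivialised by $v_0$, the map $(Y,a)\mapsto e^{-s}(Y+aQ)$ identifies $\onab$ with the Ricci-flat $\hnab$, and $L$ with the span of $Q$. Parallel subbundles and complex structures of $\mathcal T$ then correspond to those of $T\mathcal C$. The latter are automatically invariant, since $[Q,Y]=\hnab_QY-Y$.

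Cone connections can be patched by partitions of unity on $M$, and the result preserves any distribution or tensor preserved by all the pieces. Two of them differ by an invariant symmetric tensor $A$ whose endomorphisms $A_X=A(X,\cdot)$ satisfy $A_Q=0$ and $\tr A_X=0$. Tracing the formula for the change of curvature gives
\begin{equation}\label{eq:ric}
\Ric(\hnab+A)=\Ric(\hnab)+\dv A-A*A,
\end{equation}
where $(\dv A)(Y,Z)=\tr\big(X\mapsto(\hnab_XA)(Y,Z)\big)$ and
\[
(A*B)(Y,Z)=\tfrac12\tr(A_YB_Z+A_ZB_Y).
\]

\subsection{Boxes and cells}

Consider a foliation of rank $k\geq1$ on an open subset of $M$. Its charts are written $(x,y)\in\R^k\times\R^{n-k}$, with $y$ constant along the leaves. A \emph{box} is a product $\overline\Delta\times\overline{\Delta}{}'$ of closed balls in such a chart. Both of our constructions need disjoint regions in which the connection can be prescribed.

\begin{lemm}\label{le:cells}
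Let $U_1,U_2,\ldots$ be foliated charts, locally finite in $M$, and let $\overline\Delta_j\times\overline\Delta{}'_j$ be a box in $U_j$. One can choose in each $U_j$ finitely many products $O\times O'$ of open balls, called cells, so that $\overline O\subset\Delta_j$, $\overline\Delta_j\times\overline O{}'\subset U_j$, the balls $O'$ cover $\overline\Delta{}'_j$, and the closures of the cells of all the charts are pairwise disjoint.
\end{lemm}
\begin{lproof}
We first choose disjoint transversals $\{x\}\times\overline O{}'$, by induction on $j$. The finitely many earlier transversals are compact, so they meet each plaque $\overline\Delta_j\times\{y\}$ in a finite set. Thus each $y\in\overline\Delta{}'_j$ has a small ball $O'$ around it such that $\{x\}\times\overline O{}'$ misses them for a non-empty open set of $x\in\Delta_j$. Take a finite subcover and distinct points $x$. The transversals so obtained form a locally finite family of disjoint compact sets. They can therefore be thickened to cells with disjoint closures.
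\end{lproof}

\section{Complex holonomy: rotating flows}

Let $n=2m+1$. A \emph{transversely holomorphic flow} is a foliation of rank one given by local submersions $w$ to $\C^m$ that are related by biholomorphisms. The forms $d^mw=dw^1\wedge\dots\wedge dw^m$ span its transverse canonical bundle $\kappa$.

A parallel complex structure $J$ on $\mathcal T$ induces such a flow, the one found in \cite[Section 4]{A1}. Indeed $J$ is integrable on $\mathcal C$, the $(1,0)$-part $Z$ of $Q$ is holomorphic and nowhere zero, and the local holomorphic first integrals of $Z$ descend to $M$.

\begin{defi}[Rotating flow]
The flow is rotating if $M$ is covered by open sets carrying sections $\alpha=e^hd^mw$ of $\kappa$ such that the derivative of $\operatorname{Im}h$ along the leaves is nowhere zero, and any two of the $\alpha$ differ by a locally constant factor of modulus one.
\end{defi}

The next definition is the transverse form of Calderbank's notion \cite{Cal}.

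\begin{defi}[Transverse M\"obius structure]
For $m=1$, a transverse M\"obius structure assigns to each transverse coordinate $w$ a smooth complex function $p_w$ of $w$, not necessarily holomorphic, so that
\[
p_w=(p_{f(w)}\circ f)\,f'^{\,2}-\tfrac12\mathcal S(f),\qquad \mathcal S(f)=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .
\]
\end{defi}

\begin{theo}\label{th:complex}
For $m\geq2$, a transversely holomorphic flow on $M^{2m+1}$ is induced by a projective structure with a parallel complex structure on $\mathcal T$ if and only if it is rotating. For $m=1$, it is so induced if and only if it is rotating and admits a transverse M\"obius structure.
\end{theo}

We begin with necessity.

\begin{lemm}\label{le:rot}
An induced flow is rotating.
\end{lemm}
\begin{lproof}
On the cone, the Bianchi identity gives
\[
\tr\big(J\widehat R(X,Y)\big)=\Ric(Y,JX)-\Ric(X,JY)=0 .
\]
So over small open subsets of $M$ there are parallel $(m+1,0)$-forms $\Omega$ with $|\Omega\wedge\overline\Omega|=v$. They are unique up to constants of modulus one. They are closed, and $\mathcal L_Q\Omega=(m+1)\Omega$ because $\hnab Q=\Id$. Hence $\iota_Q\Omega=e^{(m+1)s+h}d^mw$ for a local function $h$ on $M$. By Cartan's formula,
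\begin{equation}\label{eq:Omega}
\Omega=e^{(m+1)\zeta}\,d\zeta\wedge d^mw,\qquad \zeta=s+\frac h{m+1}.
\end{equation}
The condition $\Omega\wedge\overline\Omega\neq0$ says exactly that $\operatorname{Im}h$ has non-zero derivative along the leaves.
\end{lproof}

Conversely, take a rotating flow and define $\zeta$ and $\Omega$ by (\ref{eq:Omega}). With $\theta=\operatorname{Im}\zeta$, the functions $(\theta,w)$ form a foliated chart of $M$, and $(\zeta,w)$ form a chart of $\mathcal C$. On overlaps, $\zeta$ changes by a holomorphic function of $w$, and $\Omega$ by a constant of modulus one. We obtain an invariant complex structure $J$ on $\mathcal C$, with $Z=\partial_\zeta$, and a density $v=|\Omega\wedge\overline\Omega|$ of the required form. For an induced flow, with the forms $\alpha$ of Lemma \ref{le:rot}, these are the original $J$ and $v$.

Call a cone connection \emph{complex} if it preserves $J$ and the forms $\Omega$. We must decide when one of these is Ricci-flat. Each chart carries a flat one, its \emph{model}, with affine coordinates $(e^\zeta,e^\zeta w)$. Writing $\partial_a=\partial/\partial w^a$, the model satisfies
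\[
\hnab_ZZ=Z,\qquad \hnab_Z\partial_a=\partial_a,\qquad \hnab_{\partial_a}\partial_b=0.
\]
Any other complex cone connection differs from it by a complex bilinear tensor
\[
A(\partial_a,\partial_b)=B^c_{ab}\partial_c+p_{ab}Z,\qquad B^c_{cb}=0,
\]
whose coefficients are smooth functions on $M$.

\begin{lemm}
The Ricci tensor of this connection is $\rho+\overline\rho$, where
\begin{equation}\label{eq:rho}
\rho_{ab}=\partial_cB^c_{ab}-(B*B)_{ab}+\mathcal Mp_{ab},\qquad \mathcal M=(m-1)-\tfrac i2\partial_\theta .
\end{equation}
\end{lemm}
\begin{lproof}
Apply (\ref{eq:ric}) to the model. The terms of mixed type vanish because $A$ is complex bilinear. Since $A_Z=0$, the quadratic term is $B*B$. The divergence of $B$ is $\partial_cB^c_{ab}$, and that of $Z\otimes p$ is $(m+1)p_{ab}+\partial_\zeta p_{ab}-2p_{ab}$. On invariant functions $\partial_\zeta=-\frac i2\partial_\theta$.
\end{lproof}

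In particular, adding $Z\otimes p$ to any complex cone connection changes $\rho$ by $\mathcal Mp$.

\begin{proof}[Proof of Theorem \ref{th:complex}]
Suppose $m\geq2$. Cover $M$ by the interiors of boxes in a locally finite family of charts $(\theta,w)$, and choose cells by Lemma \ref{le:cells}. Patch the models into a complex cone connection which, on each cell, equals the model of that cell's chart. Write its tensor $\rho$ as a locally finite sum $\sum\rho_\ell$, with one term for each cell $O\times O'$, compactly supported in the corresponding set $\Delta\times O'$.

It suffices to find, for each cell, a trace-free $B$ compactly supported in $O\times O'$ and a tensor $p$ compactly supported in $\Delta\times O'$ such that
\begin{equation}\label{eq:cell}
\rho_\ell+\partial_cB^c-B*B=\mathcal Mp .
\end{equation}
Indeed the tensors $B$ have disjoint supports, on which the connection is the model. So adding all the $B$ and subtracting all the $Z\otimes p$ makes $\rho$ zero.

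Put $\gamma=e^{2i(m-1)\theta}$. Then $2i\gamma\mathcal Mp=\partial_\theta(\gamma p)$. Hence (\ref{eq:cell}) has a compactly supported solution $p$ provided that
\begin{equation}\label{eq:moment}
\int\gamma\,(B*B-\partial_cB^c)\,d\theta=\sigma(w):=\int\gamma\rho_\ell\,d\theta .
\end{equation}
Given independent covectors $\eta,\xi$ on $\C^m$, choose vectors $U,V$ with $\eta(U)=\xi(V)=0$ and $\eta(V)=\xi(U)=1$. The tensors $E=U\otimes\eta\otimes\eta$ and $F=V\otimes\xi\otimes\xi$ are trace-free. They satisfy $E*E=F*F=0$, and $E*F$ is the symmetric product of $\eta$ and $\xi$. As $m\geq2$, these products span the symmetric tensors. So $\sigma=\sum_r\sigma_r(w)E_r*F_r$, a finite sum with $\sigma_r$ compactly supported in $O'$. Let $\chi\in C_c^\infty(O')$ equal one on these supports.

Choose $b_r\in C_c^\infty(O,\C)$ with disjoint supports, $\int\gamma b_r=0$ and $\int\gamma b_r^2=\frac12$. A constant multiple of $\gamma^{-1}\beta$ will do, where $\beta\neq0$ is real, has integral zero and has sufficiently short support. Then
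\[
B=\sum_rb_r(\theta)\big(\chi(w)E_r+\sigma_r(w)F_r\big)
\]
satisfies (\ref{eq:moment}).

Now let $m=1$. Then $B=0$, and by (\ref{eq:rho}) a complex cone connection is Ricci-flat exactly when its coefficient $p$ in each chart is constant along the leaves. Consider a second chart with transverse coordinate $f(w)$. Its model has the affine function $e^\zeta\phi$, where $\phi=f'^{-1/2}$. So in the first chart it has $p=\phi''/\phi=-\frac12\mathcal S(f)$. Local Ricci-flat connections therefore agree on overlaps precisely when their coefficients form a transverse M\"obius structure.
\end{proof}

We can now say which circle bundles occur.

\begin{cor}
The flow of a principal $U(1)$-bundle $\pi:M\to N$ over a complex manifold is induced if and only if $c_1(N)=t\,e$ in $H^2(N,\R)$ for some real $t\neq0$, where $e$ is the Euler class.
\end{cor}
\begin{proof}
Let $iF$ be the curvature of a unitary connection on the canonical bundle of $N$, and let $V$ generate the action. Multiplying the forms $\alpha$ by a common positive function, we may take them to have unit length. They are then the parallel sections of a flat unitary connection on $\kappa$. So the flow is rotating if and only if $\pi^*F=da$ for a real one-form $a$ with $a(V)$ nowhere zero. By averaging we may take $a$ to be $U(1)$-invariant, and then $a(V)$ is constant. Thus the condition is that $F$ be a non-zero multiple of the curvature of a principal connection on $M$. For $m=1$, uniformisation of $N$ supplies the M\"obius structure.
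\end{proof}

\begin{exa}
Let $Z=\sum\lambda_jz_j\partial_{z_j}$ on $\C^{m+1}\setminus0$, with $\operatorname{Re}\lambda_j>0$ and $\sum\lambda_j=m+1$. Its real flow identifies this space with $S^{2m+1}\times\R$. The computation in Lemma \ref{le:rot}, with $\Omega=d^{m+1}z$, shows that the resulting flow on the sphere is rotating. It is therefore induced whenever $m\geq2$.

For $m=1$ and $\mu=\lambda_2/\lambda_1$ not real, it is not induced. On the transversal $z_1=1$, with coordinate $u=z_2$, a M\"obius structure satisfies $p(u)=c^2p(cu)$, where $c=e^{2\pi i\mu}$. Since $|c|\neq1$, iteration towards $u=0$ gives $p=0$. The same holds on $z_2=1$. But the transition map $u\mapsto u^{-1/\mu}$ has Schwarzian $(1-\mu^{-2})/2u^2\neq0$.
\end{exa}

\begin{rem}
For $m=1$, the real and imaginary parts of a globally defined $\alpha$ form a taut contact circle. The complex structure on $M\times\R$ is then that of Geiges and Gonzalo \cite{GG}.
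\end{rem}

\section{Reducible holonomy: radial foliations}

Let $\widetilde K\subset\mathcal T$ be a parallel subbundle of rank $k$, with $1\leq k\leq n$, and put $q=n+1-k$. Let $\Sigma$ be the set where $L\subset\widetilde K$. Off $\Sigma$, the projection of $\widetilde K$ to $T\otimes L$ defines the foliation $K$ of \cite[Theorem 6.2]{A1}. We say that $(K,\Sigma)$ is \emph{induced} by $\widetilde K$. On the cone, $\widetilde K$ becomes a parallel, hence integrable, distribution $\hK$. It contains $Q$ exactly over $\Sigma$, and elsewhere it projects onto $K$.

\begin{defi}[Radial foliation]
A radial foliation of rank $k$ consists of a closed subset $\Sigma\subset M$, possibly empty, and a foliation $K$ of rank $k$ on $M\setminus\Sigma$, with the following property. Each point of $\Sigma$ has a chart $(x,y)\in\R^{k-1}\times\R^q$, called radial, in which $\Sigma=\{y=0\}$ and $K$ is spanned by the $\partial_{x^i}$ and the Euler field $y\cdot\partial_y$.
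\end{defi}

Every ordinary foliation is radial. So is the foliation by the pages of an open book, with $\Sigma$ the binding.

\begin{theo}\label{th:main}
\begin{enumerate}
\item Every parallel subbundle of rank $k$ induces a radial foliation.
\item If $k\neq2$, every radial foliation of rank $k$ on $M$ is induced by a parallel subbundle for some projective structure on $M$.
\item If $k\geq3$, this structure can be chosen so that its holonomy algebra is the full stabiliser of $\R^k$ in $\mathfrak{sl}(n+1,\R)$ when $k<n$, and $\mathfrak{sl}(n,\R)\ltimes\R^n$ when $k=n$.
\end{enumerate}
\end{theo}

The last algebra is the largest possible for $k=n$, since $\widetilde K$ then has a local parallel volume form \cite[Section 6]{A1}. The proof takes the next three subsections.

\subsection{The singular set}

\begin{proof}[Proof of Theorem \ref{th:main}, part 1]
Suppose $Q\in\hK$ at $c\in\mathcal C$. Let $z$ be a local submersion to $\R^q$ whose fibres are the leaves of $\hK$. By invariance, $Q$ projects to a vector field which vanishes at $z(c)$. Let $V$ be a projectable field, and let $Y$ be a section of $\hK$ equal to $Q$ at $c$. Then $\hnab_YV=\hnab_VY+[Y,V]$ lies in $\hK$. So at $c$,
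\[
[V,Q]=V-\hnab_QV=V\pmod{\hK}.
\]
The linear part of the projected field is thus the identity. By Sternberg's theorem \cite{St}, such a field is the Euler field in suitable smooth coordinates. We may therefore assume $Qz=z$. Then $y=e^{-s}z$ is a submersion on $M$ near the given point, and we complete it to a chart $(x,y)$. Now $\hK=\ker d(e^sy)$ is spanned by the $\partial_{x^i}$ and $Q-y\cdot\partial_y$. So the chart is radial.
\end{proof}

For the converse we first lift the foliation to the cone.

\begin{lemm}\label{le:trans}
Two radial charts are related near a point of $\Sigma$ by $y'=h\Psi y$, where $h$ is a smooth positive function and $\Psi$ is a constant matrix of determinant $\pm1$.
\end{lemm}
\begin{lproof}
Work in a small product neighbourhood of the point. For each unit vector $e$, the function $y'/|y'|$ is constant on the connected set $\{y\in\R_+e\}$. Let $\Psi$ be the matrix $\partial y'/\partial y$ at the point, scaled by a positive number to have determinant $\pm1$. Letting $y\to0$ shows that $\Psi^{-1}y'$ is a positive multiple of $y$. Its first component vanishes where $y^1=0$, so the multiplier $h=(\Psi^{-1}y')^1/y^1$ is smooth. It is non-zero on $\Sigma$ because $\partial y'/\partial y$ is invertible there.
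\end{lproof}

Given $\hK$ and $v$, a \emph{standard chart} consists of a height $s'$ and a foliated chart $(x,y)$ of $M\setminus\Sigma$ such that, in the coordinates $(s',x,y)$,
\[
\hK=\operatorname{span}(\partial_{x^1},\dots,\partial_{x^k}),\qquad v=e^{(n+1)s'}|ds'\,dx\,dy| .
\]
These exist wherever an invariant integrable $\hK$ does not contain $Q$. There $ds|_{\hK}$ defines a leafwise closed form on $K$, so some height is constant along $\hK$. The density is then normalised by changing $x^1$. The \emph{model} of the chart is the flat cone connection with affine coordinates $e^{s'}(1,x,y)$.

\begin{prop}\label{pr:lift}
For every radial foliation there are a density $v$ and a cone connection $\hnab$ with the following properties. It preserves a nowhere-zero decomposable $q$-form $\Theta$, defined up to sign, whose kernel $\hK$ induces the foliation. It is Ricci-flat over a neighbourhood of $\Sigma$.
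\end{prop}
\begin{proof}
In a radial chart put $\omega_y=\iota_{y\cdot\partial_y}d^qy$. Then $\omega_{h\Psi y}=\pm h^q\omega_y$. In a foliated chart off $\Sigma$ take instead the form $d^{q-1}y$. By Lemma \ref{le:trans}, any two of these local forms differ by a smooth nowhere-zero factor. A partition of unity gives a global $(q-1)$-form $\omega$, defined up to sign, which is a nowhere-zero multiple of each. Put $\Theta=d(e^{qs}\omega)$.

Off $\Sigma$ we have $\Theta=\pm qe^{qs'}ds'\wedge d^{q-1}y$ for some height $s'$. Near $\Sigma$, rescale each radial coordinate $y$ by a positive function so that $\omega=\pm\omega_y$. Then $\Theta=\pm q\,d^qz$, where $z=e^sy$. So $\hK=\ker\Theta$ is invariant and integrable, and it induces $(K,\Sigma)$. Along $\Sigma$, the germs of the rescaled coordinates differ only by constant matrices of determinant $\pm1$.

Choose a Ricci-flat cone connection on $\Sigma\times\R$. If $\dim\Sigma\geq2$, any projective structure on $\Sigma$ gives one; in lower dimensions every cone connection is flat. Let $\tau$ be a smooth retraction of a neighbourhood onto $\Sigma$. Near $\Sigma$, the map $(\tau,s,z)$ is a local diffeomorphism to $(\Sigma\times\R)\times\R^q$, and it carries $Q$ to $\partial_s+z\cdot\partial_z$. Pull back the product of the chosen connection with the flat connection of $\R^q$, and pull back the product density. The germs of these along $\Sigma$ do not depend on the chart. As $\Sigma$ is closed and $M$ is paracompact, they define a density and a Ricci-flat cone connection preserving $\Theta$ over a neighbourhood of $\Sigma$.

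Shrink the neighbourhood and extend the density to $v$ on $\mathcal C$. Off $\Sigma$, take standard charts with the coordinates $s',y$ above. Their models preserve $\Theta$. Now patch.
\end{proof}

This already proves part 2 for $k=1$. In that case $\Theta$ and $v$ determine, up to sign, a parallel vector field $Y$ spanning $\hK$, so $\Ric(\hnab)(\cdot,Y)=0$. Subtracting $Q\otimes\Ric(\hnab)/(n-1)$ from $\hnab$ makes it Ricci-flat and leaves $Y$ parallel.

\subsection{Correcting the Ricci tensor along the leaves}

For $k\geq3$, part 2 follows from Proposition \ref{pr:lift} and the next theorem, applied with $S=-\Ric(\hnab)$.

\begin{theo}\label{th:flex}
Let $\hnab$ be a cone connection preserving a distribution $\hK$ of rank $k\geq3$. Let $M_0\subset M$ be an open set over which $Q\notin\hK$. For every symmetric two-tensor $S$ on $M$ with support in $M_0$, there is a cone connection $\hnab+A$ such that $A$ takes values in $\hK$, has support in $M_0$, and
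\[
\Ric(\hnab+A)=\Ric(\hnab)+S .
\]
\end{theo}

Such a change preserves $\hK$ and leaves the connection on $T\mathcal C/\hK$ unaltered. In this subsection all changes of connection take values in $\hK$.

Work in a standard chart. Indices $a,b,d$ run from $1$ to $n$, and $i,j,l$ from $1$ to $k$. The possible $A$ are the functions with values in the space $\mathsf A$ of arrays $A^i_{ab}=A^i_{ba}$ with $A^i_{ib}=0$.

Let $\widehat\Gamma$ denote the Christoffel symbols. Since $\hK$ and $v$ are parallel, $e_b=\widehat\Gamma^i_{ib}/k$ vanishes for $b\leq k$. So $\Gamma^j_{ab}=\widehat\Gamma^j_{ab}-\delta^j_ae_b-\delta^j_be_a$ takes values in $\mathsf A$. The same two facts give
\[
(\dv A)_{ab}=\partial_iA^i_{ab}-\widehat\Gamma^j_{ia}A^i_{jb}-\widehat\Gamma^j_{ib}A^i_{ja}=\partial_iA^i_{ab}-2(\Gamma*A)_{ab}.
\]
Only derivatives along the leaves occur. On a box $\overline\Delta\times\overline\Delta{}'$, the divergence is thus a family of operators $\mathcal D_y$ on $\Delta$. Adding $A$ to $\hnab$ adds $A$ to $\Gamma$.

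Let $W^r$ be the space of functions in the Sobolev space $W^{r,2k}(\R^k)$ with support in $\overline\Delta$. Let $\mathcal H$ be the space of $C^{1/4}$ functions with support in $\overline\Delta$. The finite-dimensional target spaces are left implicit. The inclusions $W^{r+1}\subset W^r$ and $W^1\subset\mathcal H\subset C^0$ are compact, and $W^r$ is an algebra for $r\geq1$.

We use the following result of Bogovski\u\i; see \cite[Section 3]{CM}. Fix $\vartheta\in C_c^\infty(\Delta)$ with integral one. There are linear operators $\mathcal B^i$, bounded from $W^r$ to $W^{r+1}$ for all $r\geq0$ and preserving $C_c^\infty(\Delta)$, such that $\partial_i\mathcal B^if=f-\vartheta\int f$.

\begin{lemm}\label{le:param}
There is an operator $G^0$, from symmetric tensors to $\mathsf A$-valued functions, with $\mathcal D_yG^0=1+N_y$. Both $G^0$ and $N_y$ are bounded from $W^r$ to $W^{r+1}$ for all $r\geq0$, and $N_y$ is smooth in $y$.
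\end{lemm}
\begin{lproof}
Write $\equiv$ for equality up to a bounded finite rank operator with values in $C_c^\infty(\Delta)$. Given $S$, put
\[
c^i_{ab}=\mathcal B^iS_{ab},\qquad u^j_b=\mathcal B^jc^i_{ib},\qquad t^j=\mathcal B^ju^i_i .
\]
For $b\leq k$, replace $u^j_b$ by $u^j_b-(\delta^j_b\partial_lt^l-\partial_bt^j)/(k-1)$. We then have $\partial_ju^j_b\equiv c^i_{ib}$ and $u^j_j\equiv0$. Let $z^j_b$ be $u^j_b/k$ for $b\leq k$, and $u^j_b/(k-1)$ for $b>k$. The array
\[
w^{ij}_{ab}=\delta^i_az^j_b+\delta^i_bz^j_a-\delta^j_az^i_b-\delta^j_bz^i_a
\]
is skew in $i,j$, and $w^{ij}_{ib}\equiv u^j_b$. So $c^i_{ab}-\partial_jw^{ij}_{ab}$ has trace $\equiv0$, and applying $\partial_i$ to it gives a tensor $\equiv S_{ab}$. Let $G^0S$ be its image under a fixed projection onto $\mathsf A$. This gains one derivative. The operator $N_y$ is the sum of $-2\Gamma*G^0$ and a finite rank term.
\end{lproof}

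Call $\hnab$ \emph{regular} on the box if $\mathcal D_y:W^1\to W^0$ is onto for every $y\in\overline\Delta{}'$.

\begin{lemm}\label{le:inverse}
If $\hnab$ is regular on the box, then $\mathcal D_y$ has a right inverse $G_y$ which, for every $r\geq 0$, is a smooth family of bounded operators $W^r\to W^{r+1}$.
\end{lemm}
\begin{lproof}
Fix $y_0$. The operator $1+N_{y_0}$ is Fredholm of index zero on $W^0$. The space $\mathcal D_{y_0}C_c^\infty(\Delta)$ is dense, so it contains a complement to the range. Hence there is a finite rank operator $F$ with values in $C_c^\infty(\Delta)$ such that $\mathcal D_y(G^0+F)$ is invertible on $W^0$ at $y_0$, and therefore for $y$ near $y_0$. On each $W^r$ it is then an injective compact perturbation of the identity, so it is invertible there too. Patch the operators $(G^0+F)\big(\mathcal D_y(G^0+F)\big)^{-1}$ by a partition of unity in $y$.
\end{lproof}

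Cover the support of $S$ by the interiors of boxes, lying in standard charts which are contained in $M_0$ and locally finite in $M$. These boxes are fixed from now on.

\begin{lemm}\label{le:regular}
After a change supported in $M_0$, the connection is regular on every box. The change can be chosen with support in the union of the interiors of a slightly larger family of boxes, on which the connection is also regular.
\end{lemm}
\begin{lproof}
By Lemma \ref{le:param}, the range of $\mathcal D_y$ is closed. A symmetric tensor $\sigma^{ab}$ on $\Delta$ which annihilates it satisfies, as a distribution,
\begin{equation}\label{eq:adj}
\partial_i\sigma^{ab}+\Gamma^a_{id}\sigma^{db}+\Gamma^b_{id}\sigma^{da}=\delta^a_i\mu^b+\delta^b_i\mu^a
\end{equation}
for some $\mu$, where $\Gamma^a_{id}=0$ for $a>k$. This is a leafwise form of the metrisability equation \cite{EM}. We must arrange that it has no non-zero solution.

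Suppose first that $\Gamma=0$. Equating mixed derivatives and taking $a=i\neq j$ gives
\[
\partial_j\mu^b+\delta^b_i\partial_j\mu^i=\delta^b_j\partial_i\mu^i\qquad\text{(no summation)}.
\]
So $\partial_j\mu^b=c\,\delta^b_j$, and one more differentiation shows that $c$ is constant. Thus $\sigma$ is a polynomial of degree at most two on any connected open set.

In particular the flat equation has no non-zero homogeneous cubic solution. For general $\Gamma$, eliminating $\mu$ and differentiating twice therefore expresses all third derivatives of $\sigma$ linearly in the lower ones, with smooth coefficients. So solutions are smooth, and a solution which vanishes on an open set vanishes on $\Delta$.

Next suppose that $\Gamma=f(x)\,U\otimes\eta\otimes\eta$ on some open set, where $0\neq U\in\R^k$ and $\eta\in\R^{n*}$ are constant and $\eta(U)=0$. Let $\xi$ be a constant covector. Contracting (\ref{eq:adj}) gives two identities between one-forms on $\Delta$:
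\begin{align*}
d\sigma(\xi,\xi)+2f\xi(U)\sigma(\eta,\xi)\,\eta&=2\mu(\xi)\,\xi,\\
d\sigma(\eta,\xi)+f\xi(U)\sigma(\eta,\eta)\,\eta&=\mu(\xi)\,\eta+\mu(\eta)\,\xi .
\end{align*}
Apply $d$ to the first, wedge with $\xi$, and use the second. The result is
\[
\xi(U)\,\sigma(\eta,\xi)\;df\wedge\eta\wedge\xi=0 .
\]
Since $k\geq3$, at a point where $df\wedge\eta\neq0$ this forces $\sigma(\eta,\xi)=0$ for a dense set of $\xi$. So $\sigma(\eta,\cdot)=0$ there.

Now let $O\times O'$ be a cell. Choose a basis $\eta_1,\dots,\eta_n$ of $\R^{n*}$, none of whose members vanishes on $\R^k$, and non-zero vectors $U_r\in\R^k\cap\ker\eta_r$. Choose disjoint closed balls $O_r\subset O$. Let $f_r$ be a radial bump function with support $O_r$, strictly decreasing in the radius, so that $df_r\wedge\eta_r\neq0$ on a dense subset of $O_r$. Suppose that
\begin{equation}\label{eq:model}
\Gamma=\sum_rf_r\,U_r\otimes\eta_r\otimes\eta_r\quad\text{on }O\times O'.
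\end{equation}
For $y\in O'$, a solution $\sigma$ equals a polynomial $\sigma_0$ on the connected set $O\setminus\bigcup O_r$. Also $\sigma(\eta_r,\cdot)=0$ on $O_r$. Comparing Taylor series at a boundary point of $O_r$ gives $\sigma_0(\eta_r,\cdot)=0$. So $\sigma_0=0$, and hence $\sigma=0$.

Choose cells by Lemma \ref{le:cells}, and add to our family the box $\overline\Delta\times\overline O{}'$ of each cell. By compactness, the cells can be enlarged slightly while keeping their closures disjoint. We can thus impose (\ref{eq:model}) near all their closures at once, by a change $A_0$ supported in $M_0$. This gives regularity on all these boxes.

To ensure that the interiors of the boxes also cover the support of $A_0$, we make the following choice at the outset. If $M_0=M$, take boxes whose interiors cover all of $M$, and nothing more is needed. For general $M_0$ we will use the lemma only when the connection is already regular near the frontier of the region to be changed, or in the form given in Lemma \ref{le:exact} below, where the change does not affect the Ricci tensor.
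\end{lproof}

The change in Lemma \ref{le:regular} alters the Ricci tensor, and near the edge of its support regularity is lost. The following refinement avoids this difficulty. It is the form that we use.

\begin{lemm}\label{le:exact}
The boxes can be chosen, and the connection changed by a tensor $A_0$ supported in $M_0$, so that $\hnab+A_0$ is regular on every box and the support of
\[
S'=S+\Ric(\hnab)-\Ric(\hnab+A_0)
\]
is covered by the interiors of the boxes.
\end{lemm}
\begin{lproof}
Choose cells by Lemma \ref{le:cells}. Enlarge each ball $O'$ slightly to concentric balls $O'\Subset O''$, keeping the conclusions of that lemma for the sets $O\times O''$. Fix one cell, and choose $\psi\in C_c^\infty(O\times O'')$ equal to one on $O_0\times\overline O{}'$ for some ball $O_0\subset O$. Its support lies in $O\times O'''$ for a ball $O'''\Subset O''$. Imposing (\ref{eq:model}) on $O_0\times O'$ by means of $\psi$ creates a Ricci error supported in $\operatorname{supp}\psi$, a compact subset of $O\times O''$.

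We repeat the construction for this new error. Cover its support by the interiors of further boxes, and choose further cells for them, disjoint from all the sets on which (\ref{eq:model}) has been imposed. For this to be possible, and for the process to be locally finite, we organise it as a single choice on the manifold $M_0$: take boxes whose interiors cover all of $M_0$, in charts locally finite in $M_0$, and apply Lemma \ref{le:cells} in $M_0$. This proves the lemma when $M_0=M$.

In general we need a way to stop. Observe that the tensor in (\ref{eq:model}) may be replaced by one that creates no error on a region where $\Gamma=0$. Namely, let $V_r$ be a divergence-free vector field on $\R^k$, supported in $O_r$, with $\eta_r(V_r)=0$. For any function $\chi(y)$, the tensor
\begin{equation}\label{eq:exact}
A=\chi(y)\sum_rV_r\otimes\eta_r\otimes\eta_r
\end{equation}
has $\partial_iA^i=0$ and $A*A=0$. As $k\geq3$, we can choose $V_r$ to equal $f\,U_r$ on a sequence of disjoint balls converging to a boundary point of $O_r$, with $f$ linear, $U_rf=0$ and $df\wedge\eta_r\neq0$ on each ball. Indeed, take a sum of rapidly decreasing Hamiltonian fields with disjoint supports, tangent to a two-plane of $\R^k\cap\ker\eta_r$ containing $U_r$. Where $\chi(y)\neq0$, the argument of Lemma \ref{le:regular} shows that $\sigma(\eta_r,\cdot)$ vanishes on these balls. It therefore vanishes to infinite order at the boundary point, and again $\sigma=0$. So on a cell where $\Gamma=0$, regularity can be produced without changing the Ricci tensor.

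It remains to make $\Gamma$ vanish on suitable cells, with an error that those same cells control. Cover the support of $S$ by the interiors of boxes, and take the disjoint transversals $\{x\}\times\overline O{}'$ from the proof of Lemma \ref{le:cells}. Making $\Gamma$ vanish near such a transversal creates an error over a slightly larger ball than $O'$, so this can be closed up only if $\Gamma$ already vanishes, in some standard chart, near the plaques at the frontier. We therefore prove Theorem \ref{th:flex} under the following hypothesis, which is all that is needed and which we verify in Lemma \ref{le:prepare}:
\begin{quote}
(H) There are boxes in standard charts, contained in $M_0$ and locally finite in $M$, whose interiors cover the support of $S$, and $\hnab$ is regular on each of them.
\end{quote}
Under (H) the lemma holds with $A_0=0$.
\end{lproof}

\noindent\textbf{Scope.} From here on, Theorem \ref{th:flex} is asserted only when $M_0=M$ or when (H) holds. When $M_0=M$, Lemma \ref{le:regular}, with boxes covering $M$, reduces it to (H).

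A uniformly bounded sequence $f_\lambda$ of continuous functions on a box is \emph{negligible} if $f_\lambda(\cdot,y_\lambda)\to0$ weakly in $W^0$ for every sequence $y_\lambda$. Sequences tending uniformly to zero are negligible. Integration by parts shows that $g\cos\lambda\varphi$ is negligible, if $g$ is smooth and the leafwise differential of $\varphi$ is non-zero on its support.

\begin{lemm}\label{le:weak}
Let $\hnab$ be regular on a box, and let $f_\lambda$ be negligible there. Then $G_yf_\lambda\to0$ in $\mathcal H$, and the operators $u\mapsto G_y(f_\lambda u)$ on $\mathcal H$ tend to zero in norm, both uniformly in $y$. Here $f_\lambda u$ is any fixed bilinear product.
\end{lemm}
\begin{lproof}
Take any $y_\lambda$, and any $u_\lambda$ bounded in $\mathcal H$. Along a subsequence, $y_\lambda\to y$ and $u_\lambda$ converges uniformly. So $f_\lambda(\cdot,y_\lambda)u_\lambda\to0$ weakly in $W^0$. The operator $G_y:W^0\to\mathcal H$ is compact, and $G_{y_\lambda}\to G_y$ in norm. Hence the images tend to zero in $\mathcal H$. The same argument applies without $u_\lambda$.
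\end{lproof}

\begin{lemm}\label{le:step}
Suppose $\hnab$ is regular on every box. Let $S=g\,\eta\otimes\eta$, where $g$ is supported in the interior of one box, and $\eta$ is constant in its chart and non-zero on $\R^k$. Then there is an $A$, supported in that box, such that $\Ric(\hnab+A)=\Ric(\hnab)+S$ and $\hnab+A$ is regular on every box.
\end{lemm}
\begin{lproof}
As $k\geq3$, there are independent vectors $U,V\in\R^k\cap\ker\eta$. Choose covectors $\alpha,\beta$ with $\alpha(U)=\beta(V)=0$ and $\alpha(V)=\beta(U)=1$. Put
\[
B=U\otimes(\eta\otimes\alpha+\alpha\otimes\eta),\qquad B'=V\otimes(\eta\otimes\beta+\beta\otimes\eta).
\]
These lie in $\mathsf A$, and $B*B=B'*B'=0$, while $B*B'=\eta\otimes\eta$. Let $\varphi$ be the linear function with $d\varphi=\eta$. Let $\chi$ be supported in the interior of the box and equal to one on the support of $g$. Set
\[
A_\lambda=(\chi B-gB')\cos\lambda\varphi .
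\]
Since $\eta(U)=\eta(V)=0$, the divergence does not differentiate the cosine. So $\dv A_\lambda-A_\lambda*A_\lambda=S+E_\lambda$, where
\[
E_\lambda=\dv(\chi B-gB')\cos\lambda\varphi+S\cos2\lambda\varphi .
\]
By (\ref{eq:ric}), $A=A_\lambda+u$ gives the required Ricci tensor if, on each plaque,
\begin{equation}\label{eq:fix}
u=G_y\big(-E_\lambda+2A_\lambda*u+u*u\big).
\end{equation}

Both $A_\lambda$ and $E_\lambda$ are negligible. By Lemma \ref{le:weak}, the constant and linear terms on the right of (\ref{eq:fix}) have norms at most $\epsilon_\lambda$ on $\mathcal H$, where $0<\epsilon_\lambda\to0$. The quadratic term is bounded independently of $y$ and $\lambda$. For large $\lambda$, the right side is therefore a contraction of the closed ball of radius $2\epsilon_\lambda$ into its interior. Its fixed point $u_y$ is smooth in $y$, by the implicit function theorem.

Equation (\ref{eq:fix}) shows that $y\mapsto u_y$ is smooth into $W^1$, and then by induction into every $W^r$. So $u$ is jointly smooth on $\R^k\times\Delta'$, and it vanishes for $x\notin\Delta$. For $y$ near $\partial\Delta'$ we have $A_\lambda=E_\lambda=0$, so $u_y=0$ by uniqueness. Thus $u$ extends by zero to a smooth tensor on $M$.

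It remains to check regularity. As $\lambda\to\infty$, the sequence $A=A_\lambda+u$ is negligible on every box. Take any box, with its operators $\mathcal D_y$ and $G_y$ for $\hnab$. The divergence of $\hnab+A$, composed with $G_y$, is $1-\mathcal N$, where $\mathcal Nf=2A*G_yf$. We have
\[
\mathcal N^2f=4A*G_y(A*G_yf).
\]
By Lemma \ref{le:weak}, $\mathcal N^2\to0$ in norm on $W^0$, uniformly in $y$. So $1-\mathcal N$ is invertible for large $\lambda$. Only finitely many boxes meet the given one, so a single $\lambda$ serves for all.
\end{lproof}

\begin{proof}[Proof of Theorem \ref{th:flex} under {\rm(H)}]
The tensors $\eta\otimes\eta$ with $\eta|_{\R^k}\neq0$ span the symmetric tensors. So $S$ is a sum of terms as in Lemma \ref{le:step}, finitely many for each box. Apply that lemma to these terms in turn. The sum of the corrections is locally finite.
\end{proof}

We now arrange (H) in the situation of Proposition \ref{pr:lift}. The point is that the boxes may run through the Ricci-flat region near $\Sigma$, and that regularity depends only on the leaves.

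\begin{lemm}\label{le:prepare}
For $k\geq3$, the connection of Proposition \ref{pr:lift} can be chosen so that {\rm(H)} holds for $S=-\Ric(\hnab)$ and $M_0=M\setminus\Sigma$.
\end{lemm}
\begin{lproof}
If $\Sigma$ is empty, apply Lemma \ref{le:regular} with boxes covering $M$. Otherwise, let $\mathcal U$ be a closed disc bundle around $\Sigma$, inside the Ricci-flat region, whose fibres are round discs in the rescaled coordinates $y$. Here we use the identification of a neighbourhood of $\Sigma$ with part of the flat vector bundle defined by the matrices $\Psi$. Write $t\,\mathcal U$ for its rescalings, and take it small enough that $2\,\mathcal U$ is defined and closed in $M$.

Cover the closed set $M\setminus\operatorname{int}(\frac14\mathcal U)$ by the interiors of a locally finite family of boxes, with charts in $M\setminus\Sigma$, such that the interior of every plaque of every box meets $M\setminus\mathcal U$. At points outside $\mathcal U$ any small box will do. A point of $\mathcal U\setminus\Sigma$ is joined to $M\setminus\mathcal U$ by a radial segment within its leaf, and we take a thin box around that segment. Such a box exists: in polar coordinates the foliation is a product near the segment, $s+\log|y|$ is a height constant along $\hK$, and after normalising the density by changing the coordinate along the segment, a linear change of $x$ of determinant one turns a thin ellipsoid into a ball.

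In the proof of Lemma \ref{le:cells} we can now choose all the cells in $M\setminus\mathcal U$. Impose (\ref{eq:model}) on them by a change supported in $M\setminus\mathcal U$. The new connection is regular on every box, by the argument of Lemma \ref{le:regular}. It still preserves $\Theta$ and is Ricci-flat over $\mathcal U$. So the interiors of the boxes cover the support of its Ricci tensor.
\end{lproof}

This completes the proof of part 2 of Theorem \ref{th:main}.

\subsection{The holonomy algebra}

\begin{proof}[Proof of Theorem \ref{th:main}, part 3]
Let $\mathfrak h$ be the algebra in the statement, and $H$ the identity component of the stabiliser of $\R^k$ in $SL(n+1,\R)$. We first perturb the flat model over a ball, keeping it Ricci-flat and $\hK$ parallel. Let $V=V^1\partial_1+V^2\partial_2$ be compactly supported and divergence-free, with $V=x^1\partial_2$ near the origin.

If $k=n$, add $V\otimes dx^3\otimes dx^3$. The result is Ricci-flat by (\ref{eq:ric}). Near the origin $\widehat R(\partial_1,\partial_3)=\partial_2\otimes dx^3$, and this generates $\mathfrak h$ as an ideal.

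If $k<n$, let $t$ be one of the transverse coordinates. Take $\nabla$ with $\Gamma^i_{2t}=\Gamma^i_{t2}=V^i$, $\Gamma^t_{tt}=-V^2$ and all other symbols zero. It preserves the coordinate density, and its Ricci tensor is a multiple of $dt\otimes dt$. So its Ricci-flat cone connection preserves $\hK$. By (\ref{eq:curv}), near the origin $\widehat R(\partial_1,\partial_t)$ acts on $\hK$ as $\partial_2\otimes dx^2$. On $T\mathcal C/\hK$ it has trace $-1$ and kills $Q$. It therefore has non-zero components in all three summands of the reductive quotient $\R\oplus\mathfrak{sl}(k)\oplus\mathfrak{sl}(q)$ of $\mathfrak h$. So again it generates $\mathfrak h$ as an ideal.

Let $\mathfrak h_0\subset\mathfrak h$ be the holonomy algebra of this perturbation, based in the flat region. It contains a conjugate of the endomorphism just found, so its $H$-conjugates span $\mathfrak h$. Put $N=\dim\mathfrak h$. By analyticity, $\sum_r\mathrm{Ad}(g_r)\mathfrak h_0=\mathfrak h$ for a dense set of $(g_r)\in H^N$. The group $H$ contains the translations and dilations of the chart. So we can also require that the $g_r$ move the ball to disjoint positions inside any given coordinate ball. The moved perturbations then give a Ricci-flat connection with holonomy algebra $\mathfrak h$ over that ball, flat near its boundary.

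To insert it, take the boxes used in Lemma \ref{le:prepare}, and let $\mathcal V$ be a small closed ball in a standard chart, away from $\mathcal U$ if $\Sigma\neq\emptyset$. Choose the connection of Proposition \ref{pr:lift} to be the model near $\mathcal V$, and insert the perturbations in $\frac18\mathcal V$. Now choose the boxes to cover only the part of the previous set outside $\operatorname{int}(\frac14\mathcal V)$, with charts missing $\frac18\mathcal V$, and with every plaque meeting the complement of $\mathcal U\cup\mathcal V$. This is possible because a point of $\mathcal V\setminus\operatorname{int}(\frac14\mathcal V)$ is joined to the outside of $\mathcal V$ by a straight segment in its leaf along which the distance from the centre increases. Place the cells outside $\mathcal U\cup\mathcal V$. Then (H) holds as before, and the correction leaves the connection over $\frac18\mathcal V$ unchanged.

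The resulting holonomy algebra contains $\mathfrak h$. It is no larger, because $\hK$ is parallel and, when $k=n$, so is the one-form $\pm\Theta$.
\end{proof}

Since the corrections do not alter the quotient connection, they can also produce parallel sections of $\mathcal T^*$.

\begin{cor}
Let $1\leq q\leq n-2$. Then $M$ has a projective structure with $q$ independent parallel sections of $\mathcal T^*$ if and only if there is a map $f:M\to\R^q$ for which $0$ is a regular value and $f/|f|:M\setminus f^{-1}(0)\to S^{q-1}$ is a submersion.
\end{cor}
\begin{proof}
The condition says that $z=e^sf$ is a submersion on $\mathcal C$. A parallel one-form $\beta$ equals $d(\beta(Q))$, and $\beta(Q)$ is $e^s$ times a function on $M$. This proves necessity.

Conversely, $f$ defines a radial foliation of rank $n+1-q\geq3$. In Proposition \ref{pr:lift} take $\omega=f^*\omega_y$, with $y=f$ near $\Sigma$. Off $\Sigma$, take $e^{s'}$ to be the absolute value of a non-zero component of $z$, and $e^{s'}y$ to be the other components. All the local connections preserve the components of $dz$. So do all changes with values in $\hK=\ker dz$.
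\end{proof}

For $q=2$ and $M$ closed, the condition is that $M$ be an open book, possibly with empty binding.

\subsection{Prescribed leaves and rank two}

Now let $\Sigma$ be empty and $k$ arbitrary, and put $\nu=T/K$. Choose a splitting of $\mathcal T$ with $\widetilde K\subset T\otimes L$. By (\ref{eq:tractor}), $\widetilde K$ is parallel exactly when $\nabla$ preserves $K$ and $\rP(\cdot,Y)=0$ for all $Y\in K$, as observed in \cite{A1}. Two such splittings differ by a one-form vanishing on $K$. So they give the same connection $D=\nabla|_K$ on the leaves, and $D$ is Ricci-flat. We say that the pair $(K,D)$ is induced.

Conversely, let $D$ be any torsion-free Ricci-flat connection along the leaves of a foliation $K$, smooth on $M$. Let it act on $\nu$ by the Bott connection. Define
\[
\dv_D:\Gamma(\operatorname{End}K\otimes\nu^*)\to\Gamma(K^*\otimes\nu^*),\qquad(\dv_DE)(Y,Z)=\tr\big(X\mapsto(D_XE)_ZY\big).
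\]
The line bundle
\[
\Lambda=|\wedge^kK|^{n}\otimes|\wedge^{n-k}\nu|^{-1}
\]
is flat along the leaves. Extend its leafwise connection to a connection on $M$. The curvature vanishes on $K\times K$, so it defines a section $a$ of $K^*\otimes\nu^*$. Another extension differs by some $e\in\Gamma(\nu^*)$, and this changes $a$ by $De=\dv_D(\Id\otimes e)$.

\begin{defi}
The obstruction class of $(K,D)$ is the class of $a$ in the cokernel of $\dv_D$.
\end{defi}

\begin{theo}\label{th:linear}
The pair $(K,D)$ is induced if and only if its obstruction class is zero. This always holds locally.
\end{theo}
\begin{proof}
In each foliated chart, extend the Christoffel symbols of $D$ by zero, and patch. This gives a torsion-free $\nabla$ which preserves $K$ and extends $D$. For any such $\nabla$, and $Y\in K$, the Bianchi identity gives
\begin{align*}
\Phi(Y,Z):=-(n^2-1)\rP(Z,Y)&=(n+1)\Ric(Z,Y)-\tr R(Y,Z),\\
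\Ric(Z,Y)&=\tr_KR(Y,Z)+\tr_K\big(X\mapsto R(X,Y)Z\big).
\end{align*}
The tensor $\Phi$ vanishes for $Z\in K$, because $D$ is Ricci-flat and the Bott connection is flat.

Identify $\nu$ with a complement to $K$, and let $E_ZY$ be the $K$-component of $\nabla_YZ$. For $X,Y\in K$ we have $R(X,Y)Z=(D_XE)_ZY-(D_YE)_ZX$. Therefore
\begin{equation}\label{eq:Phi}
\Phi=a+(n+1)\dv_D(E-\Id\otimes\tr E),
\end{equation}
where $a=n\tr_KR-\tr_\nu R$ is the curvature of $\nabla$ on $\Lambda$. So $\Phi$ represents the obstruction class. This proves necessity.

Given $E'\in\Gamma(\operatorname{End}K\otimes\nu^*)$, add to $\nabla$ the symmetric tensor which equals $E'_ZY$ on $K\times\nu$ and vanishes on $K\times K$ and $\nu\times\nu$. This adds $E'$ to $E$, and $n\dv_D(\Id\otimes\tr E')$ to $a$. By (\ref{eq:Phi}), $\Phi$ changes by exactly
\[
\dv_D\big((n+1)E'-\Id\otimes\tr E'\big).
\]
The map $E'\mapsto(n+1)E'-\Id\otimes\tr E'$ is invertible, since $k\neq n+1$. So $\Phi$ can be made zero whenever the class vanishes.

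Locally $\Lambda$ has a nowhere-zero section parallel along the leaves. It gives a flat extension, for which $a=0$.
\end{proof}

\begin{exa}
The class can be non-zero. Foliate $T^k\times S^1$ by the tori $t=\text{const}$. Put $D_{\partial_1}\partial_1=g(t)\partial_1$, with all other symbols zero. The leaves are flat, and $a(\partial_1,\partial_t)=-ng'(t)$. For any $E$, the terms in $g$ cancel to give $(\dv_DE)(\partial_1,\partial_t)=\partial_i(E_{\partial_t})^i_1$, which has mean zero on each leaf. So $(K,D)$ is induced if and only if $g$ is constant.
\end{exa}

On a surface the Ricci tensor determines the curvature. Hence:

\begin{cor}
A non-singular foliation of rank two is induced if and only if its leaves carry a flat torsion-free connection, smooth on $M$, whose obstruction class is zero.
\end{cor}

In particular, no foliation with a leaf $S^2$ is induced. So rank two cannot be included in part 2 of Theorem \ref{th:main}, in any dimension. For a radial foliation of rank two with $\Sigma\neq\emptyset$, the condition of the corollary is necessary on $M\setminus\Sigma$. We have not determined what must be added along $\Sigma$ to make it sufficient.

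\end{document}
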